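\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cv}{\mathbf{c}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\len}{len}

\title{The alphabet threshold for shuffle powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
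Let $\SP_{k,r}(n)$ be the set of \emph{shuffle $r$-th powers} in $[k]^{rn}$, the words that split into $r$ disjoint copies of one word. He, Huang, Nam, and Thaper conjectured, and He and Post proved, that this set has density $\frac12-o(1)$ when $k=r=2$. For every $r\ge 10^6$ we determine the alphabets over which the density is positive:
\[
\card{\SP_{k,r}(n)}=\begin{cases}\Theta(k^{rn}) & \text{if } k\le r,\\ e^{-\Omega(n)}k^{rn} & \text{if } k>r.\end{cases}
\]
The first case holds for all $r\ge2$, and there a random word is a bounded number of deletions away from a shuffle $r$-th power. In the second case linearly many deletions are needed, so the theorem of Axenovich, Person, and Puzynina on multiple twins does not extend to any larger alphabet. At the threshold $k=r$, the density is positive but doubly exponentially small in $r$. Thus, unlike for binary shuffle squares, divisibility is far from the only obstruction.
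\end{abstract}

\section{Introduction}

Write $[k]\coloneqq\{1,\dots,k\}$. A word $s\in[k]^N$ is a \emph{shuffle $r$-th power} if its positions can be divided into $r$ sets that all spell the same word $u$, called a \emph{root} of $s$. The case $r=2$ gives the \emph{shuffle squares}. Let $\SP_{k,r}(n)$ be the set of shuffle $r$-th powers in $[k]^{rn}$, and let $\delta_r(s)$ be the least number of letters whose deletion turns $s$ into a shuffle $r$-th power. Equivalently, the longest \emph{$r$-twins} in $s$, meaning $r$ disjoint identical subsequences, have length $(N-\delta_r(s))/r$.

Henshall, Rampersad, and Shallit \cite{HRS} raised the problem of counting shuffle squares. He, Huang, Nam, and Thaper \cite{HHNT} found the first two terms of the count for fixed $n$ and large $k$. For the binary alphabet they proved $\card{\SP_{2,2}(n)}\ge\binom{2n}{n}$, showed that $\delta_2(s)$ is typically $O(\sqrt N)$, and conjectured that almost every word with even letter counts is a shuffle square. He and Post \cite{HP} proved this conjecture. To our knowledge, shuffle powers were not known to have positive density for any other pair $k,r\ge2$.

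The worst case was studied by Axenovich, Person, and Puzynina \cite{APP}. Their regularity lemma for words gives, for every $s\in[k]^N$,
\begin{equation}\label{eq:app}
\delta_r(s)=o(N)\quad\text{if }k\le r,\qquad\qquad \delta_r(s)\le(1-r/k)N+o(N)\quad\text{if }k>r.
\end{equation}
In the other direction, their first moment argument makes $\delta_r(s)$ linear for a random word once $k>r^{r/(r-1)}=r+\log r+o(1)$. Bukh and Zhou \cite{BZ} refined it to cover $r=2$, $k=4$. For random words, Dudek, Grytczuk, and Ruci\'nski \cite{DGR} improved the two bounds in \eqref{eq:app}, obtaining $\delta_r(s)=O(N^{2/3}\sqrt{\log N})$ when $k\le r$. They remarked that it was unclear how to extend the $\sqrt N$ bound of \cite{HHNT} to other $k$ and $r$.

These results leave two basic questions open. At which alphabet size does a typical word become far from every shuffle $r$-th power? Below that size, are exact shuffle powers common? We answer the first question for all large $r$, and show that the second then has a positive answer. Our first theorem says that one letter beyond the range of \eqref{eq:app} is already too many.

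\begin{theorem}\label{thm:large}
Fix $k>r\ge10^6$. A uniformly random $s\in[k]^N$ satisfies
\[
\delta_r(s)\ge\frac1{100}\Big(1-\frac rk\Big)N
\]
with probability $1-e^{-\Omega(N)}$. In particular, $\card{\SP_{k,r}(n)}\le e^{-\Omega(n)}k^{rn}$.
\end{theorem}

So for these $r$, the first bound in \eqref{eq:app} holds exactly when $k\le r$, and the second is sharp up to an absolute constant factor. The proof counts only decompositions that cannot be simplified by exchanging two equal letters, a device used for $r=2$ in \cite{BZ}. The new point is that each change of letter in the root creates opportunities for such exchanges in all $r$ copies. This costs a factor $e^{-\Omega(r)}$, which outweighs the freedom to choose the new letter.

Our second theorem holds for every $r$ and includes the critical case $k=r$.

\begin{theorem}\label{thm:small}
Fix $2\le k\le r$. There are $c,C>0$ such that $\card{\SP_{k,r}(n)}\ge c\,k^{rn}$ for all $n\ge 1$, and a uniformly random $s\in[k]^N$ satisfies
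\[
\Pr[\delta_r(s)>t]\le Ce^{-t^c}\qquad\text{for all }N,t\ge1.
\]
\end{theorem}

Thus the typical bound $O(N^{2/3}\sqrt{\log N})$ drops to $O(1)$. The proof starts from the interlacing of long runs in \cite{APP}, and it inserts extra letters into all $r$ copies at once, as in the boosting lemma of \cite{DGR}. We use these insertions, together with a steering procedure for the block boundaries, to remove all waste away from the two ends of the word.

Each letter count of a shuffle $r$-th power is divisible by $r$, and a proportion $r^{1-k}+o(1)$ of $[k]^{rn}$ has this property. In view of \cite{HP} and Theorem \ref{thm:small}, one might guess that $r^{1-k}$ is the true density whenever $k\le r$. This is false.

\begin{theorem}\label{thm:critical}
There is an absolute constant $c>0$ such that, for all sufficiently large $r$,
\[
0<\liminf_{n\to\infty}\frac{\card{\SP_{r,r}(n)}}{r^{rn}}\le\limsup_{n\to\infty}\frac{\card{\SP_{r,r}(n)}}{r^{rn}}\le\exp(-e^{cr}).
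\]
\end{theorem}

The obstruction sits at the beginning of the word. The root is forced to have long runs at every scale, and its $r$ copies have no time to move into different runs.

We have not optimized the constant $10^6$. Our method does not locate the threshold for small $r$, and in particular it does not decide whether ternary shuffle squares have positive density. For two letters, we expect that no obstruction like that of Theorem \ref{thm:critical} exists.

\begin{conjecture}
For every $r\ge2$, $\card{\SP_{2,r}(n)}=(1/r-o(1))2^{rn}$.
\end{conjecture}

Section \ref{sec:prelim} reduces the counting of shuffle powers to a process driven by $r$ Poisson clocks. We use it to prove Theorem \ref{thm:large} in Section \ref{sec:large}. Section \ref{sec:small}, which can be read independently, proves Theorem \ref{thm:small}. Section \ref{sec:critical} returns to the clocks and proves Theorem \ref{thm:critical}.

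Logarithms are natural. Constants in $O$, $\Omega$, and $\Theta$ may depend on $k$ and $r$, but not on the length of the word.

\section{Preliminaries}\label{sec:prelim}

We use the Chernoff--Hoeffding bounds (see \cite[Appendix A]{AS}) and their standard maximal form for a rate-one Poisson process $P$:
\begin{equation}\label{eq:poisson}
\Pr\Big[\sup_{t\le m}|P(t)-t|\ge y\Big]\le2e^{-y^2/(3m)}\qquad(0\le y\le m).
\end{equation}

For the rest of this section, fix $k\ge r\ge 2$ and a nonempty word $u\in[k]^n$. A \emph{switch} of $u$ is an index $p$ with $u_p\ne u_{p+1}$, and $R(u)$ is the number of switches. For $\xi\ge 0$,
\begin{equation}\label{eq:switch-sum}
\sum_{u\in[k]^n}\xi^{R(u)}=k(1+(k-1)\xi)^{n-1}\le ke^{nk\xi}.
\end{equation}

\begin{definition}[Labellings and swaps]
A \emph{$u$-labelling} of $s\in[k]^N$ is a map $\pi:[N]\to[r]\cup\{\infty\}$ such that, for each $i\in[r]$, the positions labelled $i$ spell $u$. Positions labelled $\infty$ are \emph{deleted}.

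We scan $s$ from left to right and say that \emph{reader} $i$ reads the letters labelled $i$. A reader is \emph{active} until it has read all of $u$, and its \emph{head} is the next letter it must read. A \emph{hole} is a letter of $[k]$ that is currently the head of no active reader.

A \emph{swap} is a pair of positions $t<t'$ with $s_t=s_{t'}$ and $\pi(t')<\pi(t)\le r$, such that no position between them has label $\pi(t)$ or $\pi(t')$.
\end{definition}

\begin{lemma}\label{lem:canonical}
If $s$ has a $u$-labelling, then it has one with no swap, in which every deleted letter is a hole at the moment it is scanned.
\end{lemma}

\begin{proof}
Take the lexicographically least $u$-labelling. Exchanging the two labels of a swap would give a smaller one. If a deleted letter were the head of reader $i$, then exchanging its label with that of the next position labelled $i$ would also give a smaller one.
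\end{proof}

A \emph{schedule} is a word in $[r]^{rn}$ containing each symbol $n$ times. It is the $u$-labelling of exactly one word in $[k]^{rn}$, so we may speak of its swaps. Erasing the deleted positions from a swap-free labelling leaves a swap-free schedule.

\begin{definition}[The clock process]
Give each reader an independent rate-one Poisson clock. For $p\le n$, reader $i$ reads $u_p$ at the time $\tau_{i,p}$ of its $p$-th ring, and we set $\tau_{i,0}=0$. The order of the readings is a random schedule. Let $G$ be the event that it has no swap, and let $G_t$ be the event that no swap has been completed by time $t$.

Let $a(t)$ be the number of active readers at time $t$, and let $x(t)$ be $a(t)$ minus the number of distinct heads. There are then $k-a(t)+x(t)$ holes. With $T=\max_i\tau_{i,n}$, put
\[
I=\int_0^T(k-a(t))\,dt,\qquad X=\int_0^Tx(t)\,dt.
\]
\end{definition}

\begin{lemma}\label{lem:count}
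Let $0<\lambda\le1/2$ and $d\ge0$. A uniformly random $s\in[k]^{rn+d}$ has a $u$-labelling with probability at most $2\lambda^{-d}W(u)$, where
\[
W(u)\coloneqq\EE\big[\one_G\,e^{\lambda X-(1-\lambda)I}\big].
\]
\end{lemma}

\begin{proof}
For a schedule $\sigma$, let $a_m$, $x_m$, and $h_m=k-a_m+x_m$ be the values of $a$, $x$, and the number of holes after $m$ readings. By Lemma \ref{lem:canonical}, a word with a $u$-labelling is specified by a swap-free schedule and, for each $0\le m\le rn$, a word over the $h_m$ holes that is inserted after the $m$-th reading. Since $h_{rn}=k$, the probability in question, multiplied by $\lambda^d$, is at most
\[
\sum_{\sigma}k^{-rn}\prod_{m=0}^{rn}\frac1{1-\lambda h_m/k}=\frac1{1-\lambda}\sum_\sigma\prod_{m=0}^{rn-1}\frac1{k-\lambda h_m},
\]
where the sums are over swap-free schedules.

The clock process produces $\sigma$ with probability $\prod_{m<rn}1/a_m$. Given $\sigma$, the waiting times $Z_m$ between readings are independent exponential variables of rates $a_m$. Put $\theta_m=(1-\lambda)(k-a_m)-\lambda x_m$. Then $a_m+\theta_m=k-\lambda h_m>0$, so $\EE e^{-\theta_mZ_m}=a_m/(k-\lambda h_m)$. As $\sum_m\theta_mZ_m=(1-\lambda)I-\lambda X$, the last sum over $\sigma$ equals $W(u)$.
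\end{proof}

Next we measure how often a swap threatens. For an integer time $z\ge0$, let $A_i(z)$ be the set of letters among the next two that reader $i$ must read. It has one element if only one letter remains, and is empty if the reader has finished. Let $M_z$ be the largest number of disjoint pairs $\{i,j\}$ with $A_i(z)\cap A_j(z)\neq\emptyset$, and let $b(z)$ be the number of readers with $\card{A_i(z)}=2$. Write
\[
Y_t=\sum_{0\le z<t}M_z,\qquad Y=\sum_{z\ge0}M_z,\qquad\gamma=\frac1{180}.
\]

\begin{lemma}\label{lem:swaps}
For every integer $t\ge0$ we have $\EE[\one_{G_t}e^{\gamma Y_t}]\le1$, and also $\EE[\one_Ge^{\gamma Y}]\le1$. Moreover, for every integer $z\ge 0$,
\begin{equation}\label{eq:matching}
x(z)\le2M_z\qquad\text{and}\qquad b(z)\le4M_z+k-a(z).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the process up to time $z$ and fix $M_z$ disjoint pairs as above. Consider one pair $i<j$. Some letter is both the $\mu$-th next letter of $i$ and the $\nu$-th next letter of $j$, with $\mu,\nu\in\{1,2\}$. Suppose that during $(z,z+1]$ clock $i$ rings exactly $\mu$ times and clock $j$ exactly $\nu$ times, in one prescribed order that ends with $j$ and then $i$. The last two of these readings form a swap. This happens with probability $e^{-2}/(\mu+\nu)!\ge\gamma$, independently for different pairs.

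Hence the conditional probability of completing no swap during $(z,z+1]$ is at most $e^{-\gamma M_z}$, and $\one_{G_t}e^{\gamma Y_t}$ is a supermartingale starting at $1$. The bound for $G$ follows from $G\subseteq G_t$ and monotone convergence.

A class of $m$ readers with a common head contributes $m-1$ to $x(z)$ and contains $\lfloor m/2\rfloor\ge(m-1)/2$ disjoint pairs. This gives the first inequality in \eqref{eq:matching}. The readers outside a largest family of pairs have disjoint sets $A_i(z)$, so $a(z)+b(z)=\sum_i\card{A_i(z)}\le k+4M_z$. This is the second.
\end{proof}

Call $(i,p)$ a \emph{long wait} if $p$ is a switch of $u$ and $\tau_{i,p}-\tau_{i,p-1}\ge1$. For each of the $rR(u)$ candidate pairs this happens independently with probability $1/e$. A long wait $(i,p)$ gives an integer $z\in[\tau_{i,p-1},\tau_{i,p})$ at which reader $i$ is counted by $b(z)$. Different long waits give different pairs $(i,z)$.

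\section{Shuffle Powers Over Large Alphabets}\label{sec:large}

In this section we prove Theorem \ref{thm:large}. From now on, $W(u)$ is defined with
\[
\beta=\frac\gamma{24},\qquad\lambda=\frac\beta6=\frac1{25920}.
\]
The following estimate says that every switch is expensive.

\begin{proposition}\label{prop:weight}
For $k\ge r\ge2$ and $u\in[k]^n$,
\[
W(u)\le e^k\,e^{-\lambda rR(u)}\,(r/k)^{rn/3}.
\]
\end{proposition}

\begin{proof}
Write $R=R(u)$, and let $B\sim\Bin(rR,1/e)$ be the number of long waits. The function $k-a(t)$ is nonnegative, nondecreasing, and at most $k$, so \eqref{eq:matching} gives
\begin{equation}\label{eq:B}
B\le\sum_{0\le z<T}b(z)\le4Y+I+k.
\end{equation}
The function $x(t)$ increases only when a reader passes a switch, and then by at most one. So on $[z,z+1)$ it is at most $x(z)$ plus the number of switches passed during $(z,z+1)$. There are $rR$ such passages in all, and \eqref{eq:matching} gives
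\begin{equation}\label{eq:X}
X\le2Y+rR.
\end{equation}
Combining \eqref{eq:B} and \eqref{eq:X},
\begin{align*}
\lambda X-(1-\lambda)I&\le\lambda(2Y+rR)-(1-\lambda)I+\beta(4Y+I+k-B)\\
&\le k+\lambda rR+\tfrac13(\gamma Y-I-3\beta B).
\end{align*}
By H\"older's inequality and Lemma \ref{lem:swaps},
\[
W(u)\le e^{k+\lambda rR}\,\big(\EE e^{-I}\big)^{1/3}\big(\EE e^{-3\beta B}\big)^{1/3}.
\]
We have $I\ge(k-r)T\ge\frac{k-r}{r}\sum_i\tau_{i,n}$, and $\sum_i\tau_{i,n}$ is a sum of $rn$ independent exponential variables of rate one. Thus $\EE e^{-I}\le(r/k)^{rn}$. Also
\[
\EE e^{-3\beta B}\le\exp\big(-(1-e^{-3\beta})rR/e\big)\le e^{-\beta rR}=e^{-6\lambda rR}.
\]
Substituting these two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Suppose first that $r<k<4r$, and put $\theta=1-r/k$. Then $r\theta\ge1/2$. Since $r\ge10^6$, we have $ke^{-\lambda r}\le1/24\le r\theta/12$. Proposition \ref{prop:weight} and \eqref{eq:switch-sum} give
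\[
\sum_{u\in[k]^n}W(u)\le ke^k\exp\big(nke^{-\lambda r}-\theta rn/3\big)\le ke^ke^{-\theta rn/4}.
\]
If $\delta_r(s)=d\le\theta N/50$, then $s$ has a $u$-labelling for some $u$ of length $n$, where $rn=N-d\ge0.98N$. As $\log(1/\lambda)<11$, Lemma \ref{lem:count} yields
\begin{equation}\label{eq:medium}
\Pr[\delta_r(s)\le\theta N/50]\le2ke^k(N+1)\,e^{0.22\theta N-0.245\theta N}=e^{-\Omega(N)}.
\end{equation}

Now let $k\ge4r$, and partition the alphabet into parts with sizes in $[2r,4r)$. Restricting a shuffle power to the letters of one part gives a shuffle power. So $\delta_r(s)$ is at least the sum of $\delta_r$ over the restrictions of $s$ to the parts. Each restriction is uniformly random given its length, and with probability $1-e^{-\Omega(N)}$ all the lengths are $\Omega(N)$. Applying \eqref{eq:medium} to each part, where $\theta\ge1/2$, gives $\delta_r(s)\ge N/100$ with probability $1-e^{-\Omega(N)}$.
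\end{proof}

\section{Shuffle Powers Over Small Alphabets}\label{sec:small}

In this section we prove Theorem \ref{thm:small}. It is convenient to work with exactly $r$ letters and allow them unequal probabilities.

\begin{theorem}\label{thm:ends}
Let $r\ge2$, and let $p=(p_1,\dots,p_r)$ be a probability vector with positive rational entries. There are $c,C>0$ such that the following holds for all $N,t\ge1$. If $s\in[r]^N$ has independent letters with law $p$, then with probability at least $1-Ce^{-t^c}$ it can be made a shuffle $r$-th power by deleting some of its first $t$ and last $t$ letters.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:small} from Theorem \ref{thm:ends}]
Split one letter of $[k]$ into $r-k+1$ equally likely letters. Merging them again sends shuffle powers to shuffle powers, so Theorem \ref{thm:ends} also holds for a uniformly random $s\in[k]^N$. This gives the tail bound on $\delta_r(s)$, after adjusting the constants.

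Fix $t$ with $Ce^{-t^c}\le1/2$, and let $N=rn$. At least half of the words in $[k]^N$ arise from a shuffle power by inserting letters among the first and last $t$ positions. There are at most $(k+1)^{2t}$ choices for the inserted letters and their positions. Appending copies of $1^r$ shows that $\card{\SP_{k,r}(n')}\le\card{\SP_{k,r}(n)}$ for $n'\le n$. Hence $k^{rn}/2\le(k+1)^{2t}\card{\SP_{k,r}(n)}$.
\end{proof}

The plan for Theorem \ref{thm:ends} is to cut $s$ into consecutive \emph{blocks} $W_1,W_2,\dots$ and to find \emph{pieces} $u_j$ such that
\begin{equation}\label{eq:plan}
W_b\text{ is a shuffle of }u_b,u_{b-1},\dots,u_{b-r+1}\quad\text{for every }b.
\end{equation}
The piece $u_j$ will consist mostly of its \emph{main letter} $\langle j\rangle$, the element of $[r]$ congruent to $j$ modulo $r$. We first choose the cuts so that the letter counts in \eqref{eq:plan} match exactly, and only afterwards choose the pieces. The blocks are short near the ends of $s$ and grow slowly towards the middle.

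Let $\cv(w)\in\ZZ^r$ be the vector of letter counts of $w$, let $w(t,t']=w_{t+1}\cdots w_{t'}$, and let $\norm\cdot$ be the Euclidean norm. Put $\theta=\min_xp_x$ and $\eta=\theta^{r+1}/(10r)$. For $j\in\ZZ$, define the vector $g_j$ by
\[
g_j(x)=Qp_x\Big((1-\eta)\one_{x=\langle j\rangle}+\frac\eta r\Big),
\]
where the positive integer $Q$ is chosen so that all entries are multiples of $r$. Any $r$ consecutive vectors $g_j$ sum to $Qp$. For a large integer $\ell$, called the \emph{level}, put
\[
L=\ell Q,\qquad B=r\lceil\sqrt\ell\rceil,\qquad\len(\ell)=BL.
\]
An \emph{epoch} of level $\ell$ will consist of $B$ blocks of length about $L$, with $\cv(u_j)$ close to $\ell g_j$. In this section constants may depend on $p$. An event is \emph{very likely} if, for some constant $c>0$ and all large $\ell$, it fails with probability at most $e^{-\ell^c}$.

\subsection{Steering the cuts}

Let $\Lambda=\{y\in\ZZ^r:\sum_xy(x)=0\}$. Let $(Z_t)_{t\ge0}$ be the random walk on $\Lambda$ that starts at $0$ and has steps $e_\xi-e_{\xi'}$, where $\xi,\xi'$ are independent with law $p$ and $e_x$ is the $x$-th unit vector.

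\begin{lemma}\label{lem:steer}
Fix $K>0$, and let $Z^1,\dots,Z^m$ be independent copies of $Z$, where $m\ge\sqrt\ell/3$. It is very likely that every $y\in\Lambda$ with $\norm y\le K\ell^{0.8}$ can be written as
\[
y=Z^1_{t_1}+\dots+Z^m_{t_m},\qquad0\le t_1,\dots,t_m\le\ell^{0.8},
\]
with all partial sums of norm at most $2\norm y$.
\end{lemma}

\begin{proof}
Let $\tau=\lfloor\ell^{0.8}\rfloor$. We claim that there is a constant $\kappa>0$ such that, for every nonzero $y\in\Lambda$ and $t=\min(\norm y^2,\tau)$,
\begin{equation}\label{eq:progress}
\Pr\big[\norm{y-Z_t}\le\norm y-\sqrt t/2\big]\ge\kappa.
\end{equation}
The event holds if $Z_t/\sqrt t$ is within $1/2$ of $y/\norm y$. The steps have mean zero and nondegenerate covariance on the span of $\Lambda$. By the central limit theorem and compactness of the unit sphere, \eqref{eq:progress} therefore holds once $t$ exceeds a constant. For smaller $t$ we have $t=\norm y^2$. Then $y$ is a sum of at most $t$ nonzero steps, and zero steps are allowed, so $Z_t=y$ with probability at least $\theta^{2t}$. This proves the claim.

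Now fix $y$ and go through the walks in order, keeping track of the remainder still to be represented. If the current walk achieves the event in \eqref{eq:progress} for the current remainder, use it at that time $t$. Otherwise use it at time $0$. The norm of the remainder never increases, which bounds the partial sums. Each success lowers this norm by $\sqrt\tau/2$ or halves it, so the remainder vanishes after $O(\ell^{0.4})$ successes. Until then, each walk succeeds with conditional probability at least $\kappa$. The procedure thus fails with probability $e^{-\Omega(\sqrt\ell)}$, and there are only polynomially many $y$.
\end{proof}

\begin{lemma}\label{lem:epoch}
Let $w$ be an infinite word with independent letters of law $p$. The following is very likely. Suppose that $|\ell'-\ell|\le1$, that $t_0$ and $t_B-BL$ lie in $[0,\ell^{0.2}]$, and that $\cv(w(t_0,t_B])\equiv0\pmod r$. Then there are cuts $t_0<t_1<\dots<t_B$ and vectors $v_{2-r},\dots,v_B\in\ZZ^r$ such that
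\begin{enumerate}
\item[(i)] $\cv(w(t_{b-1},t_b])=v_b+v_{b-1}+\dots+v_{b-r+1}$ for $1\le b\le B$;
\item[(ii)] $v_j=\ell'g_j$ for $j\le0$, and $v_j=\ell g_j$ for $j\ge B-r+2$;
\item[(iii)] $v_j=\ell g_j+O(\ell^{0.8})$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Congruences between indices are modulo $r$. For any choice of cuts, let $c_b=\cv(w(t_{b-1},t_b])$. Set $v_j=\ell'g_j$ for $1-r\le j\le0$ and $c_0=\ell'Qp$, and define $v_1,\dots,v_B$ recursively by (i). Then $v_b-v_{b-r}=c_b-c_{b-1}$ for $b\ge1$, so
\begin{equation}\label{eq:v}
v_j=\ell'g_j+\sum_{1\le b\le j,\ b\equiv j}(c_b-c_{b-1}).
\end{equation}
For $i\in[r]$, let $\Gamma_i$ be the sum of $c_b$ over $b\in[B]$ with $b\equiv i$. By \eqref{eq:v}, condition (ii) is equivalent to
\[
\Gamma_i-\Gamma_{i-1}=(\ell-\ell')g_i\qquad(2\le i\le r).
\]
We also have $\sum_i\Gamma_i=\cv(w(t_0,t_B])$. All the right-hand sides are divisible by $r$, so these $r$ equations have a unique solution $\Gamma_1^*,\dots,\Gamma_r^*$, and it is integral. It satisfies $\Gamma^*_i=\cv(w(t_0,t_B])/r+O(1)$. We must choose the cuts so that $\Gamma_i=\Gamma_i^*$.

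Start with the default cuts $bL$ for $1\le b<B$, and let $\bar c_b$ and $\bar\Gamma_i$ be the resulting vectors. An epoch has $O(\ell^{1.5})$ letters, so by Hoeffding's inequality it is very likely that
\begin{equation}\label{eq:default}
\sum_{1\le b\le j,\ b\equiv i}(\bar c_b-Lp)=O(\ell^{0.8})\qquad\text{for all }i\in[r],\ j\in[B].
\end{equation}
The choice of $t_0$ and $t_B$ affects these sums only by $O(\ell^{0.2})$. Consequently the vectors
\[
y_i=\sum_{i'\le i}(\Gamma_{i'}^*-\bar\Gamma_{i'})
\]
have norm $O(\ell^{0.8})$. Their coordinate sums are $O(\ell^{0.2})$, and $y_r=0$.

If cut $b$ is moved from $bL$ to $t_b$, put $d_b=\cv(w(0,t_b])-\cv(w(0,bL])$, and let $d_0=d_B=0$. Then $c_b=\bar c_b+d_b-d_{b-1}$. We leave the cuts with $b\equiv0$ in place. To obtain $\Gamma_i=\Gamma_i^*$ for all $i$, it then suffices to arrange that
\begin{equation}\label{eq:target}
\sum_{b\equiv i}d_b=y_i\qquad(1\le i\le r-1).
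\end{equation}

Fix $i$. Move cut $i$ by the coordinate sum of $y_i$, so that $y_i-d_i\in\Lambda$ and $\norm{y_i-d_i}=O(\ell^{0.8})$. Group the other cuts with $b\equiv i$ into consecutive pairs, ignoring one if necessary. Moving the first cut of a pair $t$ places right and the second $t$ places left contributes $Z_t$ to \eqref{eq:target}, for a copy $Z$ of our walk. For $t\le\ell^{0.8}$, different pairs involve disjoint letters, so these copies are independent. There are at least $\sqrt\ell/3$ pairs.

Lemma \ref{lem:steer} applies to all targets simultaneously, so it is very likely that we can achieve \eqref{eq:target}, with
\[
\sum_{b\le j,\ b\equiv i}d_b=O(\ell^{0.8})\qquad\text{for all }j.
\]
No cut moves by more than $\ell^{0.8}$, so the cuts stay in order. Finally, the last display shows that \eqref{eq:default} also holds with $c_b$ in place of $\bar c_b$. Since $c_0=Lp+O(1)$, condition (iii) follows from \eqref{eq:v}.
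\end{proof}

\subsection{Choosing the pieces}

For $a\in[r]$, let $J_a$ be the set of integers $q$ with
\[
\Big(a-\frac23\Big)\frac{p_aL}r\le q\le\Big(a-\frac13\Big)\frac{p_aL}r.
\]
An \emph{$a$-gap} of a word is the factor strictly between two consecutive occurrences of $a$.

\begin{lemma}\label{lem:typical}
For $w$ as in Lemma \ref{lem:epoch}, the following properties are very likely.
\begin{enumerate}
\item[(a)] Each factor $f$ of $w(0,\ell^2]$ of length at most $2L$ satisfies $\norm{\cv(f)-\card fp}\le\ell^{0.8}$.
\item[(b)] Let $a\ne x$ be letters. Among the first $\ell^2$ of the $a$-gaps, take at most $r$ disjoint stretches, each of $\card{J_a}$ consecutive gaps. Then there are at least $\eta L$ indices $\nu$ such that the $\nu$-th gap of every stretch contains $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Hoeffding's inequality and a union bound. The $a$-gaps are independent, and each contains $x$ with probability $p_x/(p_x+p_a)\ge\theta$. For fixed stretches, the number of indices in (b) is therefore binomial with mean at least $\theta^r\card{J_a}\ge3\eta L$. It is less than $\eta L$ with probability $e^{-\Omega(\ell)}$, and there are $O(\ell^{2r})$ choices of stretches.
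\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Extend $s$ to an infinite random word, and let $\ell_0$ be large. We show that, with probability at least $1-5\sum_{\ell\ge\ell_0}e^{-\ell^c}$ for some constant $c>0$, it suffices to delete letters within $O(\ell_0^{1.5})$ of the two ends. Taking $\ell_0$ to be a small multiple of $t^{2/3}$ then proves the theorem, as bounded $t$ can be absorbed into $C$. We may assume that $N\ge\ell_0+2\len(\ell_0)$, since otherwise we can delete everything.

\medskip
\noindent\textbf{The epochs.} Take the longest sequence of levels $\ell_0,\ell_0+1,\dots,H,H,\dots,\ell_0+1,\ell_0$ whose values of $\len$ sum to at most $N-\ell_0$. Then, for $\ell=H,H-1,\dots,\ell_0$ in turn, repeat one term equal to $\ell$ in place as often as this bound on the sum permits. Call the result $\ell_1,\dots,\ell_E$. It begins and ends with $\ell_0$, and consecutive terms differ by at most one. Since $\len(\ell+1)\le2\len(\ell)$, no level occurs more than five times. The partial sums $\bar T_e=\len(\ell_1)+\dots+\len(\ell_e)$ satisfy
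\[
N-\ell_0-\len(\ell_0)<\bar T_E\le N-\ell_0.
\]

Let $T_0=\bar T_0=0$, and let $T_e$ be the first position at or after $\bar T_e$ with $\cv(s(0,T_e])\equiv0\pmod r$. From any residue, some word of length at most $r^2$ leads to residue $0$. So at level $\ell_e$ it is very likely that $T_e-\bar T_e\le\ell_e^{0.1}$. Assume that this holds for every $e$. Assume also that the word following position $\bar T_{e-1}$ satisfies the conclusions of Lemmas \ref{lem:epoch} and \ref{lem:typical} at level $\ell_e$, for every $e$. By a union bound, these assumptions hold with the probability claimed above.

Apply Lemma \ref{lem:epoch} to each $s(T_{e-1},T_e]$, with $\ell=\ell_e$ and $\ell'=\ell_{e-1}$. The number of blocks in each epoch is a multiple of $r$. So by (ii), the last $r-1$ vectors of one epoch are the first $r-1$ vectors of the next. We obtain a factorization $s(0,T_E]=W_1\cdots W_D$ and vectors $v_{2-r},\dots,v_D$ with
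\begin{equation}\label{eq:counts}
\cv(W_b)=v_b+\dots+v_{b-r+1}\qquad(1\le b\le D).
\end{equation}

\medskip
\noindent\textbf{The pieces.} Fix $j$ with $2-r\le j\le D$, and let $a=\langle j\rangle$. Let $\ell$ be the level of the epoch containing block $\max(j,1)$, and define $L$ and $J_a$ at this level. The piece $u_j$ must appear in the blocks $W_b$ with $b\in[j,j+r-1]\cap[1,D]$. These lie in that epoch or the next. By (iii), they have length $L+O(\ell^{0.8})$, and all vectors $v_{j'}$ involved in them equal $\ell g_{j'}+O(\ell^{0.8})$. In particular, these vectors have positive entries.

Divide each block into $r$ consecutive \emph{zones} of lengths as equal as possible. The piece with main letter $a$ will take letters other than $a$ only from zone $a$. For each block $W_b$ in which $u_j$ must appear, define
\[
o_{j,b}=\sum_{b-r<j'\le b,\ \langle j'\rangle<a}v_{j'}(a).
\]
This is the number of $a$'s that other pieces will take from the zones before zone $a$. It has at most $r-1$ terms, each equal to $\eta p_aL/r+O(\ell^{0.8})$, so $0\le o_{j,b}\le p_aL/(10r)$. By Lemma \ref{lem:typical}(a), for every $q\in J_a$ the occurrences of $a$ in $W_b$ numbered $q+o_{j,b}$ and $q+o_{j,b}+1$ both exist and lie in zone $a$. Call the $a$-gap between them the \emph{$q$-th slot} of $u_j$ in $W_b$.

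For $x\ne a$, say that $q\in J_a$ is \emph{$x$-available} if the $q$-th slot contains $x$ in every block where $u_j$ must appear. The slots in different blocks form disjoint stretches, so Lemma \ref{lem:typical}(b) gives at least $\eta L$ indices that are $x$-available. On the other hand,
\[
\sum_{x\ne a}v_j(x)\le\eta L/r+O(\ell^{0.8})\le\eta L.
\]
We can therefore greedily choose disjoint sets $J_{j,x}\subseteq J_a$, for $x\neq a$, where $J_{j,x}$ consists of $v_j(x)$ indices that are $x$-available. Every element of $J_a$ is less than $v_j(a)$, because $\eta\le1/(10r)$. Let $u_j$ be the word obtained from $a^{v_j(a)}$ by inserting $x$ after the $q$-th $a$, for each $x\neq a$ and $q\in J_{j,x}$. These choices depend on the other pieces only through their count vectors, so they can be made separately for each $j$.

\medskip
\noindent\textbf{The shuffle.} We verify \eqref{eq:plan}. Fix a block $W_b$. Its $r$ pieces have distinct main letters. For each of these pieces $u_j$ and each $q\in J_{j,x}$, give $u_j$ one letter $x$ from its $q$-th slot. Different pieces use different zones, so no letter is given twice. Give every remaining letter to the piece that has it as main letter.

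By \eqref{eq:counts}, the piece $u_j$ with main letter $a$ receives exactly $v_j(a)$ copies of $a$. Of the copies of $a$ given to other pieces, exactly $o_{j,b}$ come before zone $a$, and none lies in zone $a$. Hence the $q$-th slot lies between the $q$-th and $(q+1)$-th copies of $a$ received by $u_j$. The letters it receives therefore spell $u_j$, which proves \eqref{eq:plan}.

Finally, let $u=u_1\cdots u_{D-r+1}$. For each $0\le i<r$, the copies of $u_j$ in $W_{j+i}$, for $1\le j\le D-r+1$, together spell $u$. These $r$ copies of $u$ are disjoint. They cover all of $s(0,N]$ except for some letters of the first $r-1$ blocks, some letters of the last $r-1$ blocks, and the letters after $T_E$. All of these lie within $O(\ell_0^{1.5})$ of the ends.
\end{proof}

\section{The Critical Alphabet}\label{sec:critical}

In this section we prove Theorem \ref{thm:critical}. The lower bound is part of Theorem \ref{thm:small}. For the upper bound, let $k=r$ be large and let $s\in[r]^{rn}$ be uniformly random. For $v\in[r]^m$ with $m\le n$, let $q(v)$ be the probability that $s$ has a root beginning with $v$.

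\begin{lemma}\label{lem:prefix}
In the clock process for $v$, let $t$ be a positive integer and let $F$ be an event on which no reader has finished by time $t$. Then
\[
q(v)\le\Pr[F^c]+\Pr[F\cap G_t].
\]
\end{lemma}

\begin{proof}
If $s$ has such a root, take a swap-free schedule for it, and truncate the schedule at the first step at which some reader completes $v$. The truncated schedule $\sigma$ is swap-free for $v$. Together with $v$ it determines the first $\card\sigma$ letters of $s$, which take these values with probability $r^{-\card\sigma}$.

This is also the probability that the clock process for $v$ begins with $\sigma$, since all $r$ readers are active before the last step. No truncated schedule is a proper prefix of another. Summing over $\sigma$, we see that $q(v)$ is at most the probability that the clock process has no swap up to the first finishing time. That event is contained in $F^c\cup G_t$.
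\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $K$ be the largest power of two not exceeding $e^{r/10^6}$, and set
\[
\rho=K^{-9},\qquad m_0=K^{10}.
\]
Call a word $v$ \emph{sparse} if $R(v)\le\rho\card v$. For $m\ge m_0$ we have $\rho m\ge K$, and the number of sparse words of length $m$ is at most
\begin{equation}\label{eq:sparse}
r\sum_{j\le\rho m}\binom mjr^j\le(er/\rho)^{2\rho m}\le e^{r\rho m/15000}.
\end{equation}
Let $n\ge m_0$, and let $m^*$ be the largest power of two not exceeding $n$. If $s$ has a root $u$, then one of the following holds:
\begin{enumerate}
\item the prefix of $u$ of length $m^*$ is not sparse;
\item for some power of two $m\in[m_0,m^*/2]$, the prefix of length $2m$ is sparse but that of length $m$ is not;
\item the prefix of length $m_0$ is sparse.
\end{enumerate}
We bound the three probabilities in turn.

\medskip
\noindent\textbf{Case 1.} Here $R(u)>\rho n/2$. By Lemma \ref{lem:count}, Proposition \ref{prop:weight}, and \eqref{eq:switch-sum}, the probability is at most
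\[
2e^re^{-\lambda r\rho n/4}\sum_{u\in[r]^n}e^{-\lambda rR(u)/2}\le2re^r\exp\big(-rn(\lambda\rho/4-e^{-\lambda r/2})\big).
\]
Since $\rho\ge e^{-\lambda r/4}$ and $r$ is large, this tends to $0$ as $n\to\infty$.

\medskip
\noindent\textbf{Case 2.} Fix $v\in[r]^{2m}$ whose first half has $R'>\rho m$ switches. Let $t=3m/2$, and let $F$ be the event that every clock rings more than $m$ and fewer than $2m$ times by time $t$. By \eqref{eq:poisson}, $\Pr[F^c]\le2re^{-m/18}$.

Let $B'\sim\Bin(rR',1/e)$ count the long waits at switches of the first half of $v$. On $F$, all these waits end by time $t$, and $a(z)=r=k$ for all $z\le t$. So \eqref{eq:matching} gives $B'\le\sum_{z<t}b(z)\le4Y_t$ on $F$. By Hoeffding's inequality and Lemma \ref{lem:swaps},
\[
\Pr[F\cap G_t]\le\Pr[B'\le rR'/4]+\Pr[G_t\cap\{Y_t\ge rR'/16\}]\le e^{-rR'/40}+e^{-rR'/2880}.
\]
Lemma \ref{lem:prefix} now gives $q(v)\le(2r+2)e^{-r\rho m/2880}$. By \eqref{eq:sparse}, there are at most $e^{r\rho m/7500}$ sparse words of length $2m$. So for a given $m$, this case has probability at most
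\[
(2r+2)e^{-r\rho m/5000}\le e^{-2\rho m}.
\]
The sum over $m=m_0,2m_0,4m_0,\dots$ is at most $2e^{-2K}$.

\medskip
\noindent\textbf{Case 3.} A sparse word $v$ of length $m_0$ has at most $K+1$ runs. So it is constant on some interval of positions $(p,p+4y]$, where $y=K^9/8$. Let $t=p+3y$, and let $F$ be the event that, at every time $t'\le m_0$, the number of rings of each clock differs from $t'$ by less than $y$. By \eqref{eq:poisson}, $\Pr[F^c]\le2re^{-K^8/192}$.

On $F$, no reader has finished by time $t$, and at every integer time $z\in[p+y,t)$ all the readers have the same head. Thus $M_z\ge1$ at these times, and $Y_t\ge2y$. Lemmas \ref{lem:swaps} and \ref{lem:prefix} give
\[
q(v)\le2re^{-K^8/192}+e^{-2\gamma y}.
\]
By \eqref{eq:sparse} there are at most $e^{rK/15000}$ such words $v$. Since $K$ is exponential in $r$, this case has probability at most $e^{-2K}$.

\medskip
Adding the three bounds, we obtain
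\[
\limsup_{n\to\infty}\frac{\card{\SP_{r,r}(n)}}{r^{rn}}\le3e^{-2K}\le\exp\big(-e^{r/(2\cdot10^6)}\big)
\]
for all large $r$, which completes the proof.
\end{proof}

\end{document}
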